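\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Hod}{\mathcal F}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\par\medskip}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\begin{document}
\title{Algebraic A-hypergeometric functions\\ with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Beukers' criterion for the algebraicity of all solutions of an A-hypergeometric system to non-normal configurations and resonant parameters. We also give a combinatorial criterion for the algebraicity of a single A-hypergeometric series, which applies when other solutions are transcendental. It determines the algebraic generating functions of balanced factorial ratios in any number of variables.
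\end{abstract}

\section{Introduction}

The series of Gauss, Appell, Lauricella and Horn all satisfy differential equations of one type, the A-hypergeometric systems of Gel'fand, Kapranov and Zelevinsky \cite{GKZ}. Such a system is built from a list $A$ of vectors $a_1,\dots,a_N\in\Z^r$, repetitions allowed, such that
\begin{itemize}
\item[i)] the $a_j$ generate the group $\Z^r$;
\item[ii)] some linear form $h$, the \emph{height}, is $1$ on every $a_j$.
\end{itemize}
Write $Ax=\sum x_ja_j$ and $L=\{l\in\Z^N: Al=0\}$. For $\alpha\in\C^r$ the system $H_A(\alpha)$ in the variables $v_1,\dots,v_N$ is
$$\prod_{l_j>0}\partial_j^{l_j}\Phi=\prod_{l_j<0}\partial_j^{-l_j}\Phi\quad(l\in L),\qquad \sum_j a_jv_j\partial_j\Phi=\alpha\Phi .$$
Let $C$ be the real cone spanned by $A$, and $\N=\{0,1,\dots\}$. For a face $F$ of $C$ we denote by $F^\circ$ its relative interior, and by $\N F$ and $\Z F$ the semigroup and the group generated by the $a_j\in F$. One calls $A$ \emph{normal} if $\N A=C\cap\Z^r$, and $\alpha$ \emph{non-resonant} if $\alpha+\Z^r$ misses the span of every proper face. In either case the dimension $\rk(A,\alpha)$ of the generic solution space is the normalised volume of the convex hull of $A$ \cite{Ad}. In general it can be larger, and it is given by a combinatorial formula of Berkesch \cite{Ber}.

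The algebraic cases in one variable were found by Schwarz and by Beukers and Heckman \cite{BH}. For several variables, call $x$ an \emph{apexpoint} of a set $K\subset C$ if $x\in K$ and $x-a_j\notin K$ for all $j$.

\begin{theorem}[Beukers \cite{Be}]\label{old}
Let $A$ be normal and let $\alpha\in\Q^r$ be non-resonant with denominator $D$. All solutions of $H_A(\alpha)$ are algebraic if and only if, for each $k$ prime to $D$, the number of apexpoints of $(k\alpha+\Z^r)\cap C$ equals the volume of $A$.
\end{theorem}

Bod \cite{Bod} used this to list the irreducible algebraic Appell, Lauricella and Horn functions. Many natural series are resonant, however, and then one solution can be algebraic while others are not. In one variable, Rodriguez Villegas \cite{RV} settled the case of factorial ratios, and F\"urnsinn and Yurkevich \cite{FY} settled the general case. In several variables, monomial curves with integral $\alpha$ were treated in \cite{CDD}. Adolphson and Sperber \cite{AS1}, with an appendix by Katz, obtained algebraic series when $\alpha$ is integral, $r=2m$, and $C^\circ$ has no lattice point of height less than $m$. We know of no necessary and sufficient condition that covers resonant systems, or their series, in several variables. We give one for each.

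Let $\alpha\in D^{-1}\Z^r$. Choose $e\ge1$ with $e(\Z^r\cap\R F)\subset\Z F$ for all faces $F$, and put $M=De$. For $x\in C$ let $F(x)$ be the smallest face containing $x$. For $q$ prime to $M$ define
$$K_q=\{x\in C\cap D^{-1}\Z^r:\ \alpha+qx\in\N A+\Z F(x)\}.$$
This set depends only on $q$ modulo $M$. The \emph{signature} $\sigma_q(A,\alpha)$ is its number of apexpoints.

\begin{theorem}\label{system}
Assume only {\rm i)} and {\rm ii)}. If $\alpha\notin\Q^r$, no non-zero solution of $H_A(\alpha)$ is algebraic. If $\alpha\in\Q^r$, then $\sigma_q(A,\alpha)\le\rk(A,\alpha)$, and all solutions are algebraic if and only if equality holds for every $q$ prime to $M$.
\end{theorem}

For non-resonant $\alpha$ we have $K_q=(k\alpha+\Z^r)\cap C$ with $kq\equiv-1\pmod D$. So Theorem \ref{old} is a special case, and it holds without normality.

We turn to single series. For $\gamma\in\C^N$ put
$$S_0=\{i:\gamma_i\notin\Z\},\qquad S_1=\{i:\gamma_i\in\Z_{<0}\},\qquad S=S_0\cup S_1 .$$
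Let $\Pi$ be the set of $x\in\gamma+L$ with $x_j\ge0$ for all $j\notin S$. We call $\gamma$ \emph{admissible} if the $a_i$ with $i\in S$ are linearly independent, and $x_i<0$ for all $x\in\Pi$ and $i\in S_1$. Then
$$\Phi_\gamma=\sum_{x\in\Pi}v^{[x]},\qquad v^{[x]}=\prod_{i\in S}\Gamma(-x_i)(-v_i)^{x_i}\prod_{j\notin S}\frac{v_j^{x_j}}{x_j!},$$
converges when the $v_j$ with $j\notin S$ are small, and it solves $H_A(\alpha)$ for $\alpha=A\gamma$. Up to constants these are the logarithm-free series with minimal negative support of \cite[\S3.4]{SST}.

The series can be algebraic only if $\gamma$ is rational. In that case choose $D$ with $D\gamma\in\Z^N$. For $i\in S$ let $c_i(q)$ be the element of $(0,1]\cap D^{-1}\Z$ with $\gamma_i+qc_i(q)\in\Z$, and put
$$b_q=\sum_{i\in S}c_i(q)a_i\in K_q .$$
For $I\subset S_1$ let $F_I$ be the smallest face containing the $a_i$ with $i\in S_0\cup I$. Write $F_\gamma=F_{S_1}$.

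\begin{theorem}\label{series}
Let $\gamma\in\Q^N$ be admissible. Then $\Phi_\gamma$ is algebraic if and only if both of the following conditions hold.
\begin{itemize}
\item[\rm(C1)] For every $q$ prime to $M$, no point of $K_q\cap(b_q+\Z F_\gamma)$ has smaller height than $b_q$.
\item[\rm(C2)] $\dim F_I\le|S_0|+2|I|$ for every $I\subset S_1$.
\end{itemize}
\end{theorem}

Both conditions are finite checks. Condition (C1) says that the coefficients are $p$-integral for almost all $p$, in the manner of Landau, Christol \cite{Ch} and Adolphson and Sperber \cite{AS2}. Condition (C2) separates the algebraic series from the other integral ones. The theorem does not decide the algebraicity of linear combinations of different $\Phi_\gamma$. Nor does it treat $v^{-\gamma}\Phi_\gamma$ for irrational $\gamma$, which \cite{FY} does in one variable.

Here is an application. Let $\ell_1,\dots,\ell_N$ be linear forms in $n_1,\dots,n_s$ with coefficients in $\N$, such that $\ell_1+\dots+\ell_m=\ell_{m+1}+\dots+\ell_N$. For $J\subset\{1,\dots,s\}$ say that $\ell_j$ \emph{meets} $J$ if it involves some $n_k$ with $k\in J$. Put
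$$\epsilon(J)=\#\{j>m:\ell_j\text{ meets }J\}-\#\{i\le m:\ell_i\text{ meets }J\}.$$

\begin{corollary}\label{factorial}
The series
$$\sum_{n\in\N^s}\frac{\ell_1(n)!\cdots\ell_m(n)!}{\ell_{m+1}(n)!\cdots\ell_N(n)!}\,z_1^{n_1}\cdots z_s^{n_s}$$
is algebraic if and only if its coefficients are integers and $\epsilon(J)\le|J|$ for all $J$.
\end{corollary}

The case $s=1$ is the theorem of \cite{RV}.

The idea of counting apexpoints modulo $p$ comes from \cite{Be}. Our passage from characteristic $p$ to Hodge theory follows Katz \cite{Ka}, and the use of Hodge symmetry follows \cite{AS1}. The main new ingredient is the weight estimate of Section \ref{weights}.

\section{Some examples}

Let $a_1,a_2,a_3$ be the unit vectors of $\Z^3$ and $a_4=(1,1,-1)$. The exponents $(-1,-1,1,0)$ and $(-2,-2,0,0)$ give the transcendental function ${}_2F_1(1,1;2|z)$ and the rational function ${}_2F_1(2,2;1|z)$, a pair discussed in \cite{FY}. In both cases (C2) holds and $b_q=a_1+a_2$ has height $2$. In the first case $a_4\in K_q$, so (C1) fails. In the second $K_q=C^\circ\cap\Z^3$, and (C1) holds.

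Next take $A=((1,0),(1,1),(1,3),(1,4))$ and $\alpha=(1,2)$. The volume is $4$ and the rank is $5$ \cite{SST}. We have $\alpha\notin\N A$, but $\alpha=2a_2-a_1=2a_3-a_4$. So $K_q$ consists of all non-zero lattice points of $C$. Its apexpoints are the five points of height $1$, and all solutions are algebraic.

By Corollary \ref{factorial} the first of the series
$$\sum\binom{3m+n}{n}\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!}\,x^my^n,\qquad \sum\Big(\frac{(k+m+n)!}{k!\,m!\,n!}\Big)^2x^ky^mz^n$$
is algebraic. The second is transcendental, although it becomes algebraic when any one variable is set to zero.

{\bf Proof} of Corollary \ref{factorial}. Multiply numerator and denominator by $n_1!\cdots n_s!$. This changes no $\epsilon(J)$. Now the vectors
$$(-\ell_1(n),\dots,-\ell_m(n),\ell_{m+1}(n),\dots,\ell_N(n)),\qquad n\in\Z^s,$$
form a direct summand $L$ of $\Z^N$. Let $A$ be the image of the standard basis in $\Z^N/L$. The exponent $\gamma=(-1,\dots,-1,0,\dots,0)$ with $m$ entries $-1$ is admissible. Up to a monomial factor and a monomial substitution, $\Phi_\gamma$ is our series.

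By Proposition \ref{integral} below, (C1) means $p$-integrality for almost all $p$. This is equivalent to integrality, since by Landau's argument both amount to $\sum_{i\le m}\lfloor\ell_i\rfloor\ge\sum_{j>m}\lfloor\ell_j\rfloor$ on $\R_{\ge0}^s$.

For $I\subset\{1,\dots,m\}$ let $J$ be the largest set met by no $\ell_i$ with $i\le m$, $i\notin I$. By Lemma \ref{faces} the vectors in $F_I$ are the $a_i$ with $i\in I$ and the $a_j$ with $j>m$ for which $\ell_j$ meets $J$. Their relations form a lattice of rank $|J|$. Hence (C2) reads
$$\#\{j>m:\ell_j\text{ meets }J\}-|I|\le|J|.$$
Every $J$ occurs, and the smallest $I$ giving $J$ is $\{i\le m:\ell_i\text{ meets }J\}$. \qed

\section{The signature}

For each face $F$ the semigroup $\N F$ contains a translate of $F\cap\Z F$. In particular
\begin{equation}\label{deep}
z+nx\in\N F\quad\text{for }z\in\Z F,\ x\in F^\circ\cap\Z F,\ n\gg0 .
\end{equation}

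\begin{lemma}\label{limit}
The set $K_q$ depends only on $q$ modulo $M$ and has finitely many apexpoints. For all large $q$ prime to $M$,
$$K_q=\{x\in D^{-1}\Z^r:\alpha+qx\in\N A\}.$$
\end{lemma}

{\bf Proof}. The first claim holds because $Mx\in\Z F(x)$. The set $K_q$ is stable under adding $A$ and lies in the finitely generated $\N A$-module $C\cap D^{-1}\Z^r$. So it is generated by its apexpoints, and they are finite in number.

Call the right-hand side $K_q'$. If $x\in D^{-1}\Z^r$ is not in $C$, some primitive facet form $\lambda$ has $\lambda(x)\le-1/D$. Then $\lambda(\alpha+qx)<0$ for $q$ beyond a bound independent of $x$. Hence $K'_q\subset K_q$ for large $q$. Conversely, fix the class of $q$. By (\ref{deep}) each apexpoint of $K_q$ lies in $K_q'$ for large $q$ in this class, and $K_q'$ is stable under adding $A$. \qed

\begin{lemma}\label{faces}
Let $\gamma$ be admissible and $I\subset S_1$.
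\begin{itemize}
\item[\rm(a)] For $j\notin S_0\cup I$ we have $a_j\in F_I$ if and only if some $l\in L$ has $l_j>0$ and $l_k\ge0$ for all $k\notin S_0\cup I$.
\item[\rm(b)] If $i\in S_1\setminus I$, then $a_i\notin F_I$.
\item[\rm(c)] Each element of $\Z F_\gamma$ equals $-An$ for some $n\in\Z^N$ with $n_j\ge0$ for $j\notin S$.
\end{itemize}
\end{lemma}

{\bf Proof}. The sum of the $a_i$ with $i\in S_0\cup I$ lies in $F_I^\circ$. So (\ref{deep}) gives (c) and the ``only if'' part of (a). For the ``if'' part, apply to $Al=0$ a linear form that is non-negative on $C$ and cuts out $F_I$. If (b) failed, the relation from (a) would give $\gamma+nl\in\Pi$ with non-negative $i$-th coordinate for large $n$. \qed

\section{Reduction modulo $p$}

Let $P\subset\Q^r$ be stable under adding $A$, and let $k[P]$ be the vector space over $k=\Q(v)$ with basis $t^u$, $u\in P$. We extend scalars to $\C(v)$ when needed. Put $f=\sum v_jt^{a_j}$. For a linear form $\lambda$ define
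$$\theta_\lambda t^u=\lambda(u)t^u,\qquad f_\lambda=\theta_\lambda f,\qquad \delta_\lambda=\theta_\lambda+f_\lambda .$$
For the coordinate forms we write $\theta_i,f_i,\delta_i$. The $\delta_i$ commute, and
$$V(P)=k[P]\Big/\sum_i\delta_ik[P]$$
carries the connection $\nabla_j=\partial_j+t^{a_j}$. A solution of $V(P)$ is a family of functions $\Psi_u$, $u\in P$, with
\begin{equation}\label{solution}
\partial_j\Psi_u=\Psi_{u+a_j},\qquad\sum_ja_jv_j\partial_j\Psi_u=-u\Psi_u .
\end{equation}
Thus $V(-\alpha+\N A)$ is the system $H_A(\alpha)$. Write $C_\beta=C\cap(\beta+\Z^r)$ and $C^\circ_\beta=C^\circ\cap(\beta+\Z^r)$.

\begin{lemma}\label{contig}
{\rm(a)} Each $t^{u_0}$ with $u_0\in C_\beta^\circ$ generates all monomials of $V(C_\beta^\circ)$ under $\Q[v]$ and the $\nabla_j$.

{\rm(b)} If $\lambda\ge0$ on $A$, then $V(P\cap\{\lambda\ge0\})\to V(P)$ is an isomorphism.
\end{lemma}

{\bf Proof}. (a) For a facet form $\lambda$ and interior $u$, the relation $\lambda(u)t^u=-f_\lambda t^u$ expresses $t^u$ through monomials on which $\lambda$ is larger and no other facet form is smaller. Repeating this, we reach monomials far from all facets. Their exponents lie in $u_0+\N A$.

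(b) On $k[P]/k[P\cap\{\lambda\ge0\}]$ the operator $\theta_\lambda$ is invertible and $f_\lambda$ raises $\lambda$ by a definite amount. So $\delta_\lambda$ is bijective there, and the Koszul complex of the $\delta_i$ on this quotient is acyclic. \qed

Now let $P\subset D^{-1}\Z^r$ be finitely generated over $\N A$. For generic $v$ the $f_i$ are a system of parameters of $k[\N A]$ \cite{Ad}. So $V(P)$ has a finitely generated model over $\Z[v,1/g]$ for some polynomial $g\ne0$. By generic freeness, for almost all $p$ its reduction has the same dimension and is the space $V_p(P)$ defined by the same formula over $\Fp(v)$. Likewise the image of a map $V(P)\to V(P')$ induced by $P\subset P'$ reduces to the image of $V_p(P)\to V_p(P')$.

The next statement is an explicit form of Katz's relation between $p$-curvature and the Kodaira--Spencer map \cite{Ka}. The proof uses the Artin--Hasse exponential as in Dwork's theory.

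\begin{proposition}\label{cartier}
Put $P^{(p)}=\{x\in D^{-1}\Z^r:px\in P\}$ and $\tilde f_i=\sum_ja_{ji}v_j^pt^{a_j}$. For almost all $p$ there is an isomorphism
$$V_p(P)\cong\Fp(v)[P^{(p)}]\Big/\sum_i\tilde f_i\,\Fp(v)[P^{(p)}],$$
compatible with inclusions of sets $P$. It turns the $p$-curvature $\nabla_j^p$ into multiplication by $t^{a_j}$.
\end{proposition}

{\bf Proof}. Jacobson's formula gives $\delta_i^p-\delta_i=f_i^p$. Hence $V_p(P)=R/\sum\delta_iR$, where $R=\Fp(v)[P]/(f_1^p,\dots,f_r^p)$. This is a finite-dimensional space, graded by height, on which the $t^{a_j}$ are nilpotent. So
$$\mathcal A=\prod_j\mathrm{AH}(v_jt^{a_j}),\qquad \mathrm{AH}(X)=\exp\sum_{n\ge0}X^{p^n}/p^n\in\Z_{(p)}[[X]],$$
acts invertibly on $R$. Since $\theta_i(\mathcal A)=(f_i+f_i^p+f_i^{p^2}+\cdots)\mathcal A$, we have $\theta_i\circ\mathcal A=\mathcal A\circ\delta_i$ on $R$. Therefore $V_p(P)\cong R/\sum\theta_iR$. This is the part of $R$ spanned by the $t^u$ with $u\equiv0\pmod p$. Substitute $u=px$, and note that $\nabla_j^p=t^{pa_j}$ commutes with $\mathcal A$. \qed

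\begin{corollary}\label{count}
For almost all $p$ we have $\sigma_p(A,\alpha)\le\rk(A,\alpha)$, with equality if and only if the $p$-curvature of $H_A(\alpha)$ vanishes.
\end{corollary}

{\bf Proof}. For $P=-\alpha+\N A$ and large $p$ we have $P^{(p)}=K_p$ by Lemma \ref{limit}. So the apexpoints of $K_p$ give a basis of $V_p(P)/\sum\nabla_j^pV_p(P)$. \qed

We now consider the coefficients of an admissible series with rational $\gamma$. Let $\sum\kappa_xv^x$ be the multiple of $\Phi_\gamma$ with $\kappa_\gamma=1$. Then $\kappa_x$ is the product over $j$ of $1/((\gamma_j+1)(\gamma_j+2)\cdots x_j)$ if $x_j\ge\gamma_j$, and of $\gamma_j(\gamma_j-1)\cdots(x_j+1)$ if $x_j<\gamma_j$. For $\gamma\in[-1,0]^N$ a criterion for each single prime is given in \cite{AS2}.

\begin{proposition}\label{integral}
For almost all $p$ all $\kappa_x$ are $p$-integral if and only if {\rm(C1)} holds.
\end{proposition}

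{\bf Proof}. Put $c_j(q)=0$ for $j\notin S$. For large $q$ the least non-negative residue of $\gamma_j$ modulo $q$ is $\gamma_j+qc_j(q)$. Counting multiples of $q$ in the products above gives, for large $p$ and all $x\in\Pi$,
$$\operatorname{ord}_p\kappa_x=\sum_{q=p,p^2,\dots}\Delta_q(x),\qquad\Delta_q(x)=-\sum_j\lfloor c_j(q)+x_j/q\rfloor .$$

Assume (C1). Put $n_j=\lfloor c_j(q)+x_j/q\rfloor$ and $u=b_q-An$. The vector $z=x+q(c(q)-n)$ lies in $\N^N$ and $Az=\alpha+qu$. So $u\in K_q$ by Lemma \ref{limit}. Since $u\in C$ and $n_j\ge0$ for $j\notin S$, we have $n_j=0$ whenever $a_j\notin F_\gamma$. Thus $u\in b_q+\Z F_\gamma$, and $\Delta_q(x)=h(u)-h(b_q)\ge0$.

Suppose instead that $u$ violates (C1) for $q$. By Lemma \ref{faces}(c), $u=b_q-An$ with $n_j\ge0$ for $j\notin S$, and $\sum n_j>0$. For each large prime $p\equiv q\pmod M$ write $\alpha+pu=Az$ with $z\in\N^N$. Then $x=z-p(c(q)-n)$ lies in $\Pi$ and $\Delta_p(x)\le-\sum n_j<0$. Moreover $x=O(p)$, so for large $p$ we have $\Delta_{p^\nu}(x)=0$ for all $\nu\ge2$. Hence $\operatorname{ord}_p\kappa_x<0$. \qed

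We shall use the following known case of Grothendieck's conjecture. It goes back to D.~and G.~Chudnovsky; see also \cite{Bost}.

\begin{theorem}[Andr\'e {\cite[4.3.4 and 7.1.3]{An}}]\label{andre}
Let $0\to\mathcal E'\to\mathcal E\to\mathcal E''\to0$ be an exact sequence of integrable connections on a smooth variety over a finitely generated field of characteristic zero. Suppose that $\mathcal E'$ and $\mathcal E''$ have only algebraic solutions and that, after spreading out, the $p$-curvature of $\mathcal E$ vanishes for almost all $p$. Then $\mathcal E$ has only algebraic solutions.
\end{theorem}

In that situation the monodromy is finite, so the sequence splits.

\begin{proposition}\label{primitive}
Let $i\in S$, and suppose that the $\kappa_x$ are $p$-integral for almost all $p$. If $\partial_i\Phi_\gamma$ is algebraic, so is $\Phi_\gamma$.
\end{proposition}

{\bf Proof}. Put $z=v_i^{1/D}$. Let $y$ denote the other variables, with $v_j$ replaced by $v_j^{1/D}$ for $j\in S$. Put $g=\sum\kappa_xv^x$ and $g'=\partial_zg$.

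The minimal polynomial of $g'$ over $\Q(y,z)$ is absolutely irreducible, because $g'$ has a series expansion with rational coefficients. So it is irreducible modulo almost all $p$. For these $p$, identities in the reduction of $\Q(y,z,g')$ can be checked on the reduced series. In particular $\partial_z^{p-1}g'=\partial_z^pg\equiv0$.

On the $z$-line over $\Q(y)$ consider the connection $\Q(y,z,g')\oplus\Q(y,z)\eta$ with $\partial_z\eta=g'$. We have just shown that its $p$-curvature vanishes for almost all $p$. By Theorem \ref{andre} it splits. So $g'=\partial_zg_1$ with $g_1\in\Q(y,z,g')$, and $g_1-g$ is independent of $z$.

If $i\in S_0$, the substitution $z\mapsto\exp(2\pi\sqrt{-1}/D)z$ multiplies $g$ by a constant $\zeta\ne1$ and fixes $g_1-g$. So $(\zeta-1)g$ is a difference of two algebraic functions. If $i\in S_1$, then $g$ is a power series in $1/z$ without constant term. So $g_1-g$ is the constant term of the expansion of $g_1$ at $z=\infty$, which is algebraic over $\Q(y)$. \qed

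\section{Proof of the main theorems}

We need two results from Hodge theory. Their proofs occupy Sections \ref{periods} and \ref{weights}. For $\beta\in\Q^r$ let $U(A,\beta)$ be the image of $V(C_\beta^\circ)\to V(C_\beta)$.

\begin{proposition}\label{pure}
If the $p$-curvature of $U(A,\beta)$ vanishes for almost all $p$, then $U(A,\beta)$ has only algebraic solutions.
\end{proposition}

For the second result let $r\ge1$, and let $\gamma\in\Q^N$ be admissible with $F_\gamma=C$. By Lemma \ref{faces}(b) there are rational linear forms $\lambda_i$, $i\in S_1$, such that
\begin{equation}\label{forms}
\lambda_i\ge0\text{ on }A,\qquad\lambda_i(a_i)>0,\qquad\lambda_i(a_{i'})=0\text{ for }i'\in S\setminus\{i\}.
\end{equation}
If $\lambda_i(u)>0$ for all $i\in S_1$, we put
\begin{equation}\label{psi}
\Psi_u=\sum v^{[x]},\qquad\text{summed over }x\in\gamma+\Z^N,\ Ax=-u,\ x_j\ge0\ (j\notin S).
\end{equation}
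Applying $\lambda_i$ to $Ax=-u$ shows that $x_i<0$ for $i\in S_1$, so the terms are defined. By Stirling's formula these series have a common domain of convergence, and they satisfy (\ref{solution}). For $u\in C^\circ_{-\alpha}$ they are non-zero, by Lemma \ref{faces}(c). Put
$$w=|S_0|+2|S_1|=h(b_q)+h(b_{-q}).$$

\begin{proposition}\label{interior}
{\rm(a)} If $\Psi_u$ is algebraic for some $u\in C^\circ_{-\alpha}$, then $r\le w$.

{\rm(b)} Suppose that {\rm(C2)} holds and that, for all $q$ prime to $D$, no point of $C^\circ\cap(b_q+\Z^r)$ has smaller height than $b_q$. Then $\Psi_u$ is algebraic for all $u\in C^\circ_{-\alpha}$.
\end{proposition}

{\bf Proof} of Theorem \ref{system}. Along the torus orbits a solution is multiplied by $t^\alpha$. This proves the first claim. Let $\alpha$ be rational. Each class $q$ prime to $M$ contains infinitely many primes, so Corollary \ref{count} gives the inequality. It also shows that equality holds for all $q$ if and only if the $p$-curvature vanishes for almost all $p$. This vanishing is necessary for algebraicity \cite{Ka}. We show that it is sufficient.

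The Fourier transform of the holonomic module defined by $H_A(\alpha)$ is supported on $\Spec\C[\N A]$. It is equivariant under the torus, up to the twist by $t^{-\alpha}$. The torus orbits are the $\Spec\C[\Z F]$. So each composition factor is the minimal extension, from one such orbit, of a rank one connection $t^\beta\mathcal O$ with $\beta\in(-\alpha+\Z^r)\cap\R F$; compare \cite{GKZ,Sa}.

The full direct image of this connection corresponds to $\C[v][\beta+\Z F]/\sum\operatorname{im}\delta_\lambda$, formed for the configuration $A\cap F$. The minimal extension is its unique simple submodule. The quotient is supported on the boundary of the orbit, so $\prod_{a_j\in F}\nabla_j$ is locally nilpotent on it. Hence the minimal extension contains a monomial $t^u$ with $u\in F^\circ$. By Lemma \ref{contig}(a) it is spanned by all such monomials. By Lemma \ref{contig}(b), applied to the facets of $F$, its generic fibre is $U(A\cap F,\beta)$.

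Thus $V(-\alpha+\N A)$ is an iterated extension of connections $U(A\cap F,\beta)$. Each of these inherits the vanishing of the $p$-curvature, and so has only algebraic solutions by Proposition \ref{pure}. (For $F=\{0\}$ it is trivial.) Theorem \ref{andre} completes the proof. \qed

{\bf Proof} of Theorem \ref{series}. For $i\in S$ the exponent obtained by lowering $\gamma_i$ by $1$ is again admissible, and its series is $\partial_i\Phi_\gamma$. We use this repeatedly.

Suppose that $\Phi_\gamma$ is algebraic. Put $v_i=1$ for $i\in S$ in $\sum\kappa_xv^x$. This gives an algebraic power series with the same coefficients. Eisenstein's theorem and Proposition \ref{integral} yield (C1).

To prove (C2), fix $I\subset S_1$ with $F=F_I\ne\{0\}$. For each $j\notin S$ with $a_j\notin F$, take the coefficient of $v_j^{\gamma_j}$ in $\Phi_\gamma$. The result is algebraic. Let $\lambda\ge0$ cut out $F$. In the remaining terms $\sum_{i\in S_1\setminus I}\lambda(a_i)x_i$ is constant. Here $x_i<0$, and $\lambda(a_i)>0$ by Lemma \ref{faces}(b). So we have a Laurent polynomial in the $v_i$ with $i\in S_1\setminus I$, and its coefficients are algebraic. The coefficient of $\prod v_i^{\gamma_i}$ is a non-zero multiple of the admissible series for $A\cap F$ whose exponent is the restriction of $\gamma$. Differentiating often enough in all $v_i$ with $i\in S_0\cup I$, we obtain an algebraic series $\Psi_u$ for $A\cap F$ with $u\in F^\circ$. Proposition \ref{interior}(a) gives $\dim F\le|S_0|+2|I|$.

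Conversely, assume (C1) and (C2), and put $F=F_\gamma$. Applying a form that cuts out $F$ shows that $\Phi_\gamma$ is a polynomial in the $v_j$ with $a_j\notin F$. If $S$ is empty we are done. Otherwise consider $(\prod_{i\in S}\partial_i)^n\Phi_\gamma$ for large $n$. Its coefficients, as a polynomial in those $v_j$, are multiples of series $\Psi_u$ for $A\cap F$ with $u\in F^\circ$.

Since $F^\circ\cap(b_q+\Z F)\subset K_q$, Proposition \ref{interior}(b) applies to $A\cap F$ in the lattice $\Z F$. So this derivative of $\Phi_\gamma$ is algebraic. By Proposition \ref{integral}, $\Phi_\gamma$ and its derivatives have $p$-integral normalised coefficients for almost all $p$. Proposition \ref{primitive} now removes the differentiations one at a time. \qed

\section{Exponential periods}\label{periods}

In proving Propositions \ref{pure} and \ref{interior} we write $\beta=-\alpha$ in the second case. We may assume that $h(\beta)\in\Z$. If not, adjoin to $\Z^r$ and to $A$ a new basis vector $a_0$ of height $1$, and give $\beta$ the new coordinate $-h(\beta)$. In the second case this means $\gamma_0=h(\beta)$. All connections are then tensored with the rank one connection of $v_0^{h(\beta)}$. The numbers $r$, $w$, $|S_0|$ and $\dim F_I$ increase by $1$, and the hypotheses are preserved.

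Put $\Lambda=\Z^r+\Z\beta$ and $T=\Spec\C[\Lambda]$. Then $h$ is integral on $\Lambda$. It defines an action of $\C^*$ for which $f$ has degree $1$. For an $r$-dimensional rational polyhedral cone $B\supset A$, possibly containing lines, put
$$X_B=\Spec\C[\Lambda\cap B],\qquad\partial X_B=X_B\setminus T,\qquad H(B)=H^r(X_B,\partial X_B\cup Z;\Q).$$
Here and below $Z$ is the hypersurface $f=-1$ in the variety at hand. It is transversal to all torus orbits, because $\theta_hf=f$. We use the following comparison theorem, see \cite{HR,Hi}. The case $E\ne\emptyset$ follows from the case $E=\emptyset$ by the long exact sequences, and is treated in \cite{FJ}.

\begin{theorem}\label{comparison}
Let $X$ be a smooth complex variety with a simple normal crossing divisor $E$ and a regular function $f$, and let $R\gg0$. Prolong relative cycles from $f=-R$ towards $f=-\infty$. Then $\int e^f\omega$ is a perfect pairing between $H_n(X,E\cup f^{-1}(-R);\C)$ and the $n$-th hypercohomology of $(\Omega^\bullet(\log E)(-E),d+df)$.
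\end{theorem}

By homogeneity we may take $R=1$. Apply the theorem to a toric resolution of $X_B$. There $\Omega^j(\log E)(-E)$ is a sum of copies of the canonical sheaf. That sheaf has no higher cohomology, and its sections are spanned by the monomials of $\Lambda\cap B^\circ$. So for each value of $v$ we get
$$H(B)\otimes\C\cong V(\Lambda\cap B^\circ),\qquad t^u\leftrightarrow t^ue^f\,dt/t ,$$
where $dt/t$ is an invariant volume form. As this is given by integration, it is compatible with pull-backs, boundary maps, residues and differentiation in $v$.

Over a dense Zariski open set of $v$, the $H(B)$ form an admissible, graded polarisable variation of mixed Hodge structure with an integral lattice. We write $W$ and $\Hod$ for its filtrations. The finite group dual to $\Lambda/\Z^r$ acts on it, and the eigenspaces are the parts belonging to the cosets of $\Z^r$. Complex conjugation exchanges opposite cosets. The sum of the eigenspaces for the generators of $\Lambda/\Z^r$ is defined over $\Q$; we call it the \emph{primitive part}.

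Such a variation has finite monodromy if and only if $\Hod$ is horizontal (compare \cite[\S4]{Ka}). Indeed, if $\Hod$ is horizontal then so is Deligne's splitting, and the monodromy preserves a lattice and a definite Hermitian form. The converse follows from the theorem of the fixed part \cite{SZ} on a finite cover. That theorem also shows that the largest quotient with finite monodromy is a quotient variation.

The next lemma is the toric form of Griffiths' description by pole order, as in Batyrev \cite{Ba}.

\begin{lemma}\label{pole}
For generic $v$ the following hold.
\begin{itemize}
\item[\rm(a)] The weights of $H(C)$ are at most $r$, and $V(\Lambda\cap C^\circ)$ has regular singularities.
\item[\rm(b)] $\Hod^{r-m}H(C)$ is spanned by the $t^u$ with $u\in\Lambda\cap C^\circ$ and $h(u)=m$.
\item[\rm(c)] If $u\in\Lambda\cap C$ has height $m\ge1$, then $t^u\in\Hod^{r-m}H(\R^r)$.
\end{itemize}
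\end{lemma}

{\bf Proof}. Let $Y$ be a projective toric resolution of $\operatorname{Proj}\C[\Lambda\cap C]$, with boundary $E$ and invariant form $\omega$. The $t^{a_j}$ generate the nef and big line bundle $\mathcal O(1)$. So the divisor $Y_0$ of $f$ is smooth and transversal to all strata of $E$.

Both $X_C$ and $\partial X_C$ are contractible, and $Z$ is the complement of $f=0$ in $\operatorname{Proj}\C[\Lambda\cap C]$. Hence $H(C)=H^{r-1}(Y\setminus Y_0,E\setminus Y_0)$. Integration along rays shows that $t^u$ corresponds to a fixed multiple of $\Gamma(m)t^u(-f)^{-m}\omega$, where $m=h(u)$. This identifies the connection with a Gauss--Manin connection, which is regular. The Gysin sequence for $Y_0$ gives the bound on the weights.

The Hodge filtration is the filtration by pole order along $Y_0$ \cite[3.1.11]{De}. Thus $\Hod^{r-m}$ is the image of the hypercohomology of the complex with terms
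$$\Omega^j_Y(\log E)\big(-E+(j+m-r+1)Y_0\big),\qquad j\ge r-m .$$
These are sums of sheaves $\Omega_Y^{r-1}\otimes\mathcal O(n)$ with $n\ge1$, and have no higher cohomology. So the image is spanned by the sections of the last term, which proves (b).

In (c), $t^u$ is the image of the same form under $H^{r-1}(Z)\to H^r(T,Z)$. The form has logarithmic poles along $E$ and a pole of order at most $m$ along $Y_0$. So its class lies in $\Hod^{r-m}$. \qed

{\bf Proof} of Proposition \ref{pure}. Let $d$ be the order of $\beta$ modulo $\Z^r$. Let $\mathcal U$ be the primitive part of the image of $H(C)\to H(\R^r)$. By Lemma \ref{contig}(b) its eigenspaces are the $U(A,n\beta)$ with $n$ prime to $d$.

Fix such an $n$. For primes with $np\equiv1\pmod d$ we have $(C_\beta)^{(p)}=C_{n\beta}$ and $(C^\circ_\beta)^{(p)}=C^\circ_{n\beta}$. Let $u\in C^\circ_{n\beta}$ have height $m$. By Proposition \ref{cartier}, vanishing of the $p$-curvature gives $t^{u+a_j}\in\sum\tilde f_i\,\Fp(v)[C_{n\beta}]$. This is the solvability of a finite linear system in the monomials of height $m$ and $m+1$. Renaming $v_j^p$ as $v_j$, it is the reduction of one fixed system over $\Z[v]$. It is solvable for infinitely many $p$, hence over $\Q(v)$. So $t^{u+a_j}=\sum f_is_i$ with $s_i\in k[C_{n\beta}]$ of height $m$.

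In $V(C_{n\beta})$ we now have $\nabla_jt^u=-\sum\theta_is_i$. By Lemma \ref{pole}(c) this lies in $\mathcal U\cap\Hod^{r-m}H(\R^r)=\Hod^{r-m}\mathcal U$. By Lemma \ref{pole}(b) and strictness, these $t^u$ span $\Hod^{r-m}\mathcal U$ as $n$ varies. So $\Hod$ is horizontal on $\mathcal U$ and the monodromy is finite. Regularity implies that the solutions are algebraic. \qed

{\bf Proof} of Proposition \ref{interior}(a). By Lemma \ref{contig}(a) all $\Psi_u$ with $u\in C^\circ_{-\alpha}$ are algebraic. So the largest quotient $\bar H$ of $H(C)$ with finite monodromy has a non-zero eigenspace for the coset $-\alpha$.

The monomial $t^{b_1}$ generates this eigenspace and lies in $\Hod^{r-h(b_1)}\bar H$, which is horizontal. So every Hodge type $(s,s')$ in it has $s\ge r-h(b_1)$. The same argument for $t^{b_{-1}}$ and the conjugate eigenspace gives $s'\ge r-h(b_{-1})$. With Lemma \ref{pole}(a) we get $2r-w\le s+s'\le r$. \qed

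\section{A bound for the weights}\label{weights}

It remains to prove Proposition \ref{interior}(b). For the sake of an induction we relax the setting. Let $\Lambda$ be any lattice of rank $r\ge0$ with an integral form $h$. Let $A$ be a list of vectors of height $1$ in $\Lambda$, not necessarily spanning. Let $S=S_0\cup S_1$ index independent vectors, and let $\gamma\in\Q^N$ be non-integral exactly on $S_0$. Assume given forms $\lambda_i$ as in (\ref{forms}), and put
$$B=\{\lambda_i\ge0\text{ for all }i\in S_1\},\qquad w=|S_0|+2|S_1|.$$
Define $\Psi_u$ for $u\in\Lambda\cap B^\circ$ by (\ref{psi}), an empty sum being zero. At each point $v$ of the domain of convergence, (\ref{solution}) makes $\Psi:t^u\mapsto\Psi_u(v)$ a linear form on $H(B)\otimes\C$.

\begin{proposition}\label{weight}
If {\rm(C2)} holds, then $\Psi$ vanishes on $W_{2r-w-1}H(B)$.
\end{proposition}

{\bf Proof}. We use induction on $r$. For $r=0$ we have $w=0$ and $H(B)$ has weight $0$. Let $r\ge1$. The $\lambda_i$ are independent, so $X=X_B$ is a quotient of $\C^{|S_1|}\times(\C^*)^{r-|S_1|}$ by a finite group. For rational cohomology it therefore behaves like a smooth variety. Note that (C2) is inherited by the data on any supporting hyperplane used below.

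\emph{Case 1. Some rational form $\lambda_0\ne0$ is non-negative on $A$ and zero on all $a_i$ with $i\in S$.} Restrict $\Lambda$, $A$ and $B$ to the hyperplane $\lambda_0=0$, keeping $S$. Denote the new objects by a prime.

The form $\lambda_0$ is independent of the $\lambda_i$. The toric variety of $B\cap\{\lambda_0\ge0\}$ is the union of $X$ and the divisor $X_{B'}$. The residue along this divisor is a morphism of mixed Hodge structures
$$\operatorname{Res}:H(B)\to H(B')(-1).$$
By Lemma \ref{contig}(b), $H(B)\otimes\C$ is spanned by the $t^u$ with $\lambda_0(u)\ge0$. Up to a common non-zero factor, $\operatorname{Res}$ sends $t^u$ to $t^u$ if $\lambda_0(u)=0$, and to zero if $\lambda_0(u)>0$.

Applying $\lambda_0$ to $Ax=-u$ shows that $\Psi_u=\Psi'_u$ in the first case and $\Psi_u=0$ in the second. So $\Psi$ is a multiple of $\Psi'\circ\operatorname{Res}$. The residue maps $W_{2r-w-1}$ into $W_{2(r-1)-w-1}H(B')$, where $\Psi'$ vanishes by induction.

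\emph{Case 2. There is no such form.} Then $\dim F_{S_1}=r$, and (C2) gives $r\le w$.

We first show that $H^r(X,Z)$ has weights at least $r$. Let $X_f$ be the open set $f\ne0$. By homogeneity $X_f\cong\C^*\times Z$. In the exact sequence
$$H^r(X,X_f)\to H^r(X,Z)\to H^r(X_f,Z)$$
the last term is $H^{r-1}(Z)(-1)$, with weights at least $r+1$. The first is dual to $H^r_c(\{f=0\})(r)$, and has weights at least $r$. This proves the claim.

For $i\in S_1$ let $B_i$ be the facet $\lambda_i=0$ of $B$. Then $\partial X$ is the union of the $X_{B_i}$. Let $X''$ be the union of their pairwise intersections. It is affine of dimension at most $r-2$, and $Z\cap X''$ is affine of dimension at most $r-3$. Hence $H^{r-1}(X'',Z)=0$. It follows that
$$\bigoplus_iH(B_i)=H^{r-1}(\partial X,X''\cup Z)\longrightarrow H^{r-1}(\partial X,Z)$$
is surjective. The sequence of the triple $(X,\partial X\cup Z,Z)$ then gives an exact sequence of mixed Hodge structures
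$$\bigoplus_{i\in S_1}H(B_i)\longrightarrow H(B)\longrightarrow H^r(X,Z).$$
Since $2r-w-1<r$, strictness shows that $W_{2r-w-1}H(B)$ is the sum of the images of the $W_{2r-w-1}H(B_i)$.

We compute $\Psi$ on these images. Let $u\in\Lambda\cap B_i^\circ$. Lift the form of $t^u$ from $X_{B_i}$ to $X$ and apply $d+df$. This shows that, up to a non-zero constant, the boundary map sends $t^u$ to
$$\delta_{\lambda_i}t^u=\sum_j\lambda_i(a_j)v_jt^{u+a_j}.$$
Index the terms of $v_j\Psi_{u+a_j}$ by their exponents $x$ in $v$. These satisfy $Ax=-u$ and $x_k\ge0$ for $k\notin S$. Since $\lambda_i(u)=0$, they also satisfy $x_i\le0$.

If $x_i<0$, the total contribution of $x$ to $\Psi(\delta_{\lambda_i}t^u)$ is
$$\sum_j\lambda_i(a_j)x_jv^{[x]}=-\lambda_i(u)v^{[x]}=0.$$
If $x_i=0$, then $x_j=0$ whenever $\lambda_i(a_j)>0$. Only $j=i$ contributes, through the factor $v_i\Gamma(1)(-v_i)^{-1}=-1$. Therefore
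$$\Psi(\delta_{\lambda_i}t^u)=-\lambda_i(a_i)\Psi^{(i)}_u,$$
where $\Psi^{(i)}$ is the family (\ref{psi}) for the hyperplane $\lambda_i=0$ and the index set $S\setminus\{i\}$. For these data $r$ and $w$ become $r-1$ and $w-2$. By induction $\Psi^{(i)}$ vanishes in weights up to $2(r-1)-(w-2)-1=2r-w-1$, as required. \qed

{\bf Proof} of Proposition \ref{interior}(b). Take $\Lambda=\Z^r+\Z\alpha$ as in Section \ref{periods}. The inclusion $C\subset B$ gives a morphism $H(C)\to H(B)$ that sends $t^u$ to $t^u$. By Proposition \ref{weight}, the solution $\Psi$ of $V(C^\circ_{-\alpha})$ factors through the primitive part $\bar H$ of $H(C)/W_{2r-w-1}$.

The eigenspaces of $\bar H$ belong to the cosets $b_q+\Z^r$. Let $(s,s')$ be a Hodge type in one of them. The hypothesis on heights and Lemma \ref{pole}(b) give $s\le r-h(b_q)$. Applied to the conjugate eigenspace, they give $s'\le r-h(b_{-q})$. On the other hand
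$$s+s'\ge2r-w=\big(r-h(b_q)\big)+\big(r-h(b_{-q})\big).$$
So both inequalities are equalities, and each eigenspace of $\bar H$ has a single Hodge type. Hence $\Hod$ is horizontal on $\bar H$ and the monodromy is finite. Since the singularities are regular, every $\Psi_u$ with $u\in C^\circ_{-\alpha}$ is algebraic. \qed

\end{document}
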